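\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\begin{document}

\title{Pinzari's bounds for ergodic actions of compact quantum groups and the $C^*$--identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinzari has bounded the positive matrices governing the modular operator of an ergodic action of a compact quantum group by growth rates of quantum dimensions. She has also shown that the bounds are attained if the spectral functor is relaxed tensor and multiplicities grow subexponentially. We give an elementary proof of both statements. The two bounds follow together from the identity $\|c^*c\|=\|cc^*\|$, applied to the coordinates of the powers of a single multiplet. Neither the theory of quasitensor functors nor the estimate on quantum multiplicities is needed. For compact groups this gives a very short proof that the invariant state is a trace.
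\end{abstract}

\section{Introduction}

The theorem of H\o egh-Krohn, Landstad and St\o rmer on ergodic actions of compact groups has two halves: multiplicities do not exceed dimensions, and the invariant state is tracial \cite{HLS}. The first half extends to compact quantum groups if one uses the quantum dimension $d(v)$. This is due to Boca \cite{Boca}, and was refined by Bichon, De Rijdt and Vaes to an estimate on quantum multiplicities \cite{BDV}. The second half fails even for quantum groups of Kac type, by examples of Wang \cite{Wang}.

A quantitative substitute was found by Pinzari \cite[Theorem 4.8]{P}. An ergodic action attaches to each spectral irreducible representation $u$ a positive matrix $J_u^*J_u$. These matrices, together with the modular data of the quantum group, determine the modular operator of the invariant state. If $D_{u,n}$ is the largest quantum dimension of an irreducible component of $u^{\otimes n}$ and $D_u=\lim_n D_{u,n}^{1/n}$, her theorem gives
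$$D_u^{-1}\leq J_u^*J_u\leq D_u,$$
and a sufficient condition for both bounds to be attained.

The proof in \cite{P}, the only one we know of, rests on the duality theory of Pinzari and Roberts \cite{PR}. One identity from that theory compares $J_u^{\otimes n}$ with $J_{u^{\otimes n}}$. A second one, together with a decomposition of $u^{\otimes n}$ compatible with standard solutions of the conjugate equations, makes $J_{u^{\otimes n}}^*J_{u^{\otimes n}}$ block diagonal. Each block is then controlled by the estimate ${\rm Trace}(J_v^*J_v)\leq d(v)$, which expresses conservation of conjugates by quasitensor functors and contains the multiplicity bound. The lower bound is obtained from the conjugate representation.

The purpose of this note is to prove the whole theorem without this apparatus. We follow one vector instead of the operators, and estimate its coordinates one at a time. For a compact group the argument is as follows. Let $c_1,\dots,c_d$ transform under a unitary irreducible representation $u$. By ergodicity,
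$$s=\sum_i c_i^*c_i,\qquad t=\sum_i c_ic_i^*$$
are scalars. Each $\|c_i\|^2$ is at most $s$, so $t\leq ds$. The words of length $n$ in the $c_i$ have sums $s^n$ and $t^n$. A unitary change of basis, which alters neither sum, splits these words into irreducible multiplets. The same estimate applies to each of them, so $t^n\leq D_{u,n}s^n$. Hence $t\leq D_us$, and symmetrically $s\leq D_ut$.

For a quantum group it suffices to insert in $t$ the weights given by Woronowicz's modular matrices. We use the standard fact that these matrices respect tensor products. It is the concrete form of the multiplicativity of standard solutions \cite{LR} used in \cite{P}, and is vacuous in the Kac case.

Several ideas are borrowed. The use of the growth of dimensions in tensor powers comes from \cite{HLS} and \cite{P}. The count of eigenvalues in the sharpness statement is Pinzari's, here freed from the identities of \cite{PR}. The two inner products on a space of multiplets are familiar, see \cite{BDV,PR} and, for algebra objects in tensor categories, \cite{JP}. Krajczok \cite{K} compares two additive and multiplicative quantities on the components of $u^{\otimes n}$ in the same way, in a problem involving no action. The comparison of row and column norms is a standard fact about operator spaces. Our contribution is the observation that, by ergodicity, this crude comparison already gives the bounds.

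Sect.~2 fixes notation and writes $J_u$ in coordinates. Sect.~3 contains two lemmas on the sums $s$ and $t$. In Sect.~4 we prove the theorem and deduce the trace property.

\section{Preliminaries}

Throughout, $G$ is a compact quantum group with Hopf $C^*$--algebra ${\cal Q}$. Representations are unitary and finite dimensional. A representation $w$ acts on $H_w$ and has coefficients $w_{ki}\in{\cal Q}$ in an orthonormal basis, and $v\otimes w$ has coefficients $v_{ki}w_{lm}$. Inner products are linear in the second variable.
\medskip

\noindent{\it Standard solutions and modular matrices.} Let $v$ be irreducible, with conjugate $\overline v$. A {\it standard solution} for $v$ is an invertible antilinear map $j:H_v\to H_{\overline v}$ such that, for orthonormal bases $(\psi_i)$ and $(\phi_i)$, the vectors
$$R=\sum_i j\psi_i\otimes\psi_i,\qquad \overline R=\sum_i j^{-1}\phi_i\otimes\phi_i$$
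are invariant under $\overline v\otimes v$ and $v\otimes\overline v$ respectively, and have the same norm. The quantum dimension is $d(v)=\|R\|^2=\|\overline R\|^2$, that is,
$$d(v)={\rm Trace}(j^*j)={\rm Trace}((j^*j)^{-1}).\eqno(2.1)$$
Thus $j^{-1}$ is a standard solution for $\overline v$, and $d(\overline v)=d(v)$. We need the following basic result of Woronowicz \cite{W}, see also \cite[Sect.~1.4]{NT}. The operator $\rho_w$ below is his $F_w^{-1}$, and is the inverse of the operator denoted by $\rho$ in \cite{NT}.
\medskip

\noindent{\bf 2.1. Theorem.} {\it There are positive invertible operators $\rho_w$ on $H_w$, one for each representation $w$, such that
\begin{description}
\item{\rm a)} $S\rho_v=\rho_wS$ for every intertwiner $S$ from $v$ to $w$,
\item{\rm b)} $\rho_{v\otimes w}=\rho_v\otimes\rho_w$,
\item{\rm c)} $\rho_v=j^*j$ if $v$ is irreducible and $j$ is a standard solution for $v$.
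\end{description}}

By an {\it eigenbasis} of $H_w$ we mean an orthonormal basis $(\psi_i)$ with $\rho_w\psi_i=\rho_i\psi_i$ for some numbers $\rho_i>0$.
\medskip

\noindent{\it Ergodic actions and multiplets.} Fix an action $\alpha:{\cal C}\to{\cal C}\otimes{\cal Q}$ on a unital $C^*$--algebra, and assume it is ergodic: $\alpha(c)=c\otimes I$ only if $c$ is a scalar. A {\it multiplet} for $w$ is a column $x=\sum_i\psi_i\otimes c_i\in H_w\otimes{\cal C}$ whose coordinates satisfy
$$\alpha(c_i)=\sum_k c_k\otimes w_{ki}^*.\eqno(2.2)$$
This condition does not depend on the orthonormal basis. The multiplets for $w$ form a vector space $L_w$. Since $w$ is unitary, $(x,x')=\sum_ic_i^*c_i'$ is fixed by $\alpha$, so it is a scalar and defines an inner product on $L_w$.

The spaces $L_w$ are finite dimensional \cite{Boca}. This lets us speak of adjoints, eigenvalues and multiplicities, but plays no role in the derivation of the bounds. For $v$ irreducible one sets ${\rm mult}(v)=\dim L_v$, and calls $v$ {\it spectral} if $L_v\neq0$.

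The product of $x=\sum_i\psi_i\otimes c_i\in L_v$ and $y=\sum_l\eta_l\otimes e_l\in L_w$ is
$$x\cdot y=\sum_{i,l}(\psi_i\otimes\eta_l)\otimes e_lc_i,$$
which lies in $L_{v\otimes w}$ because $\alpha$ is multiplicative. The spectral functor $L$ is called {\it relaxed tensor} if all the maps
$$\tilde L_{v,w}:L_v\otimes L_w\to L_{v\otimes w},\qquad x\otimes y\mapsto x\cdot y,$$
are unitary.

Given a standard solution $j$ for an irreducible $v$, the antilinear map $J_v:L_v\to L_{\overline v}$ is defined in \cite{P} by
$$\sum_k J_vx_k\otimes x_k=\tilde L_{\overline v,v}^*(R\otimes I),\eqno(2.3)$$
where $(x_k)$ is an orthonormal basis of $L_v$. In coordinates, it just takes adjoints.
\medskip

\noindent{\bf 2.2. Lemma.} {\it We have $J_v(\sum_i\psi_i\otimes c_i)=\sum_ij\psi_i\otimes c_i^*$. In particular, the map $J_{\overline v}$ associated to $j^{-1}$ is $J_v^{-1}$.}\medskip

\noindent{\it Proof} Take an eigenbasis $(\psi_i)$ of $H_v$ and the orthonormal basis $\phi_i=\rho_i^{-1/2}j\psi_i$ of $H_{\overline v}$. Invariance of $R=\sum_i\rho_i^{1/2}\phi_i\otimes\psi_i$ reads $\sum_i\rho_i^{1/2}\overline v_{ki}v_{li}=\rho_k^{1/2}\delta_{kl}$. Multiplying on the left by $\overline v_{km}^{\,*}$ and summing over $k$ gives $\rho_m^{1/2}v_{lm}=\rho_l^{1/2}\overline v_{lm}^{\,*}$. So if $x\in L_v$ has coordinates $c_i$, the elements $\rho_i^{1/2}c_i^*$ satisfy (2.2) for $\overline v$. In other words, $x^\sharp=\sum_ij\psi_i\otimes c_i^*$ lies in $L_{\overline v}$.

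For $y=\sum_i\phi_i\otimes e_i\in L_{\overline v}$, pairing (2.3) with $y\otimes x$ gives
$$(y,J_vx)=(y\cdot x,R\otimes I)=\sum_i\rho_i^{1/2}e_i^*c_i^*=(y,x^\sharp).\eqno\square$$

\section{Column and row sums of a multiplet}

For $x,x'\in L_w$, with coordinates $c_i,c_i'$ in an eigenbasis, put
$$s(x,x')=\sum_ic_i^*c_i',\qquad t(x,x')=\sum_i\rho_i\,c_i'c_i^*,$$
and write $s(x)=s(x,x)$, $t(x)=t(x,x)$. Neither sum depends on the eigenbasis: the first is the inner product, and the second is $({\rm Trace}\otimes{\rm id})(\rho_wx'x^*)$. If $v$ is irreducible, Lemma 2.2 shows that on $L_v$
$$t(x,x')=(J_vx',J_vx)=(x,J_v^*J_vx').\eqno(3.1)$$
So $t$ is scalar valued on $L_v$, and bounding $J_v^*J_v$ means comparing $t$ with $s$.
\medskip

\noindent{\bf 3.1. Lemma.} {\it
\begin{description}
\item{\rm a)} If $w=\bigoplus_bv_b$ is an orthogonal decomposition into irreducibles, then $L_w=\bigoplus_bL_{v_b}$, and $s$ and $t$ are the sums of the corresponding forms on the $L_{v_b}$. In particular, $t$ is always scalar valued.
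\item{\rm b)} For $x,x'\in L_v$ and $y,y'\in L_w$,
$$s(x\cdot y,x'\cdot y')=s(x,x')s(y,y'),\qquad t(x\cdot y,x'\cdot y')=t(x,x')t(y,y').$$
\end{description}}

\noindent{\it Proof} a) By Theorem 2.1 a), a union of eigenbases of the $H_{v_b}$ is an eigenbasis of $H_w$. In this basis, condition (2.2) and both sums split into blocks.

b) Let $\rho_i$ and $\sigma_l$ be the eigenvalues of $\rho_v$ and $\rho_w$. By Theorem 2.1 b), the left-hand sides are
$$\sum_ic_i^*\Big(\sum_le_l^*e_l'\Big)c_i'\qquad\text{and}\qquad\sum_l\sigma_l\,e_l'\Big(\sum_i\rho_i\,c_i'c_i^*\Big)e_l^*,$$
and the inner sums are scalars. \hfill$\square$\medskip

\noindent{\bf 3.2. Lemma.} {\it If $v$ is irreducible and $x\in L_v$, then
$$t(x)\leq d(v)s(x),\qquad s(x)\leq d(v)t(x).$$}

\noindent{\it Proof} We have $c_i^*c_i\leq s(x)$ and $\rho_ic_ic_i^*\leq t(x)$. By the $C^*$--identity, $\|c_i\|^2\leq s(x)$ and $\|c_i\|^2\leq\rho_i^{-1}t(x)$. Hence
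$$t(x)\leq\sum_i\rho_i\|c_i\|^2\leq s(x)\sum_i\rho_i,\qquad s(x)\leq\sum_i\|c_i\|^2\leq t(x)\sum_i\rho_i^{-1},$$
and $\sum_i\rho_i=\sum_i\rho_i^{-1}=d(v)$ by (2.1). \hfill$\square$

\section{The eigenvalue bounds and the finiteness theorem}

We use the growth rates of \cite{P}. With $v$ running over the irreducible subrepresentations of $u^{\otimes n}$, they are
$$D_{u,n}=\max_v d(v),\qquad D_u=\lim_nD_{u,n}^{1/n},$$
$${\rm Mult}_{u,n}=\max_v{\rm mult}(v),\qquad {\rm Mult}_u=\liminf_n{\rm Mult}_{u,n}^{1/n}.$$
The first limit exists because $D_{u,n+m}\leq D_{u,n}D_{u,m}$.
\medskip

\noindent{\bf 4.1. Theorem.} \cite[Theorem 4.8]{P} {\it Let a compact quantum group act ergodically on a unital $C^*$--algebra. Let $u$ be a spectral irreducible representation, and let $J_u$ come from a standard solution.
\begin{description}
\item{\rm a)} $D_u^{-1}\leq J_u^*J_u\leq D_u$.
\item{\rm b)} Suppose that the spectral functor is relaxed tensor and ${\rm Mult}_u=1$. Then the least eigenvalue of $J_u^*J_u$ is $D_u^{-1}$ and the greatest is $D_u$.
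\end{description}}

\noindent{\it Proof} a) Let $x\in L_u$. Decompose $u^{\otimes n}=\bigoplus_bv_b$ into irreducibles, and let $y_b\in L_{v_b}$ be the components of the $n$--fold product $x\cdot\ldots\cdot x$. By Lemmas 3.1 and 3.2,
$$t(x)^n=\sum_bt(y_b)\leq D_{u,n}\sum_bs(y_b)=D_{u,n}\,s(x)^n,$$
and the same holds with $s$ and $t$ interchanged. Taking $n$--th roots and letting $n\to\infty$, we get $D_u^{-1}s(x)\leq t(x)\leq D_us(x)$. By (3.1), this is a).

b) Let $\lambda$ and $\Lambda$ be the least and the greatest eigenvalue of $J_u^*J_u$, and choose an orthonormal basis of $L_u$ made of eigenvectors. By hypothesis, the $n$--fold products of these vectors span $L_{u^{\otimes n}}$. By Lemma 3.1 b), they are orthonormal for $s$ and orthogonal for $t$, and $t$ takes values in $[\lambda^n,\Lambda^n]$ on them. So $\lambda^ns\leq t\leq\Lambda^ns$ on $L_{u^{\otimes n}}$. By Lemma 3.1 a), the same holds on $L_v$ for every irreducible subrepresentation $v$ of $u^{\otimes n}$. Thus the eigenvalues $\mu_k$ of $J_v^*J_v$, of which there are ${\rm mult}(v)$, lie in $[\lambda^n,\Lambda^n]$.

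Let $(x_k)$ be a corresponding orthonormal basis of eigenvectors. Since $\tilde L_{\overline v,v}$ is unitary, taking norms in (2.3) gives $\sum_k\mu_k=d(v)$. Doing the same for $\overline v$, with $J_{\overline v}=J_v^{-1}$ and the orthonormal basis $(\mu_k^{-1/2}J_vx_k)$, gives $\sum_k\mu_k^{-1}=d(v)$. Therefore
$$d(v)\leq{\rm mult}(v)\min\{\Lambda,\lambda^{-1}\}^n.$$
Maximizing over $v$, taking $n$--th roots and passing to the lower limit, we obtain
$$D_u\leq{\rm Mult}_u\min\{\Lambda,\lambda^{-1}\}=\min\{\Lambda,\lambda^{-1}\}.$$
By a), both $\Lambda$ and $\lambda^{-1}$ are at most $D_u$, so both equal $D_u$. \hfill$\square$\medskip

The trace property can now be read off without modular theory. We use Podle\'s' theorem that, under the usual nondegeneracy condition on $\alpha$, the coordinates of the multiplets for irreducible representations span a dense $^*$--subalgebra of ${\cal C}$ \cite{Podles}.
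\medskip

\noindent{\bf 4.2. Corollary.} \cite{HLS,P} {\it If $G$ is of Kac type and $D_u=1$ for all spectral irreducible $u$, the invariant state is a trace. This applies in particular to every compact group.}\medskip

\noindent{\it Proof} The invariant state is $\omega=({\rm id}\otimes h)\alpha$, where $h$ is the Haar state. Let $u$ and $v$ belong to a fixed complete set of inequivalent irreducibles, and let $x\in L_u$ and $y\in L_v$ have coordinates $c_i$ and $e_l$. In the Kac case $\rho_u=1$, and the orthogonality relations are
$$h(u_{ki}v_{ml}^*)=h(v_{ml}^*u_{ki})=\delta_{uv}\delta_{km}\delta_{il}/\dim u.$$
By (2.2), $\omega(c_i^*e_l)$ and $\omega(e_lc_i^*)$ both vanish unless $u=v$ and $i=l$. In that case they equal $s(x,y)/\dim u$ and $t(x,y)/\dim u$, which agree by Theorem 4.1 a). Hence $\omega$ is tracial on a dense $^*$--subalgebra.

For a compact group, $D_{u,n}$ grows polynomially in $n$ as a consequence of Weyl's dimension formula (see \cite{HLS}), so $D_u=1$. \hfill$\square$\medskip

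Wang's action, also considered in \cite[Example 4.14]{P}, shows that the estimate of Lemma 3.2 cannot be improved in general.
\medskip

\noindent{\bf 4.3. Example.} The quantum group $A_u(N)$ is of Kac type and acts ergodically on the Cuntz algebra ${\cal O}_N$ by $\alpha(S_i)=\sum_kS_k\otimes u_{ki}$, where $u$ is the fundamental representation \cite{Wang}. For the multiplet $x=\sum_i\psi_i\otimes S_i^*$,
$$s(x)=\sum_iS_iS_i^*=1,\qquad t(x)=\sum_iS_i^*S_i=N=d(u).$$
So the first inequality of Lemma 3.2 is an equality. Since $D_u\leq d(u)$, the upper bound of Theorem 4.1 a) is attained as well.

\end{document}
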